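# A short proof of the two-sided logarithmic estimate for Vilenkin Lebesgue constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tephnadze proved that the Lebesgue constants of every Vilenkin system, bounded or unbounded, satisfy $\frac1{384\pi}V_{\log}(n)\le L_n\le\frac72V_{\log}(n)$, where $V_{\log}$ is a logarithmic digit variation. We give a short, self-contained proof, which also improves the constants to $\frac1{2+\pi}$ and $3$. The main difficulty, the logarithmic lower bound, reduces to the inequality $|\zeta|\ge\operatorname{Im}\zeta$ and a sum of cotangents.

## 1. Introduction

Let $m_0,m_1,\dots$ be arbitrary integers $\ge2$, and let $G=\prod_{j\ge0}\mathbb Z/m_j\mathbb Z$, with Haar probability measure $\mu$. Put $M_0=1$ and $M_{j+1}=m_jM_j$. Every integer $n\ge0$ has a unique expansion $n=\sum_jn_jM_j$ with digits $0\le n_j<m_j$. The Vilenkin characters, Dirichlet kernels and Lebesgue constants are

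$$
\psi_n(x)=\prod_{j\ge0}e^{2\pi i\,n_jx_j/m_j},\qquad D_n=\sum_{k=0}^{n-1}\psi_k,\qquad L_n=\int_G|D_n|\,d\mu .
$$

Let $\delta_j=\operatorname{sign}n_j$ and $v(n)=\delta_0+\sum_{j\ge0}|\delta_{j+1}-\delta_j|$. Thus $v(n)$ is twice the number of maximal runs of nonzero digits. For $n_j\ne0$ put $d_j=\min\{n_j+1,\;m_j-1-n_j\}$, and define

$$
w(n)=\sum_{n_j\ne0}\log(1+d_j),\qquad V_{\log}(n)=v(n)+w(n).
$$

**Known results.** For the Walsh system ($m_j\equiv2$), the estimate $v(n)/8\le L_n\le v(n)$ is classical [4]; see also [2]. Blahota, Persson and Tephnadze [1] proved two-sided estimates for bounded Vilenkin systems, sharpening work of Lukyanenko and Lukomskii. Pečenković [3] gave an exact formula for $L_n$ in terms of exponential sums. The best previous two-sided estimate for arbitrary Vilenkin systems is due to Tephnadze [5, Theorem 1.1], who introduced $V_{\log}$ and proved

$$
\frac1{384\pi}V_{\log}(n)\le L_n\le\frac72V_{\log}(n).\tag{1}
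$$

His proof is the only one I know of. We prove the following stronger form of (1).

**Theorem.** *For every Vilenkin system and every $n\ge0$,*

$$
\frac1{2+\pi}V_{\log}(n)\;\le\;L_n\;\le\;v(n)+3w(n)\;\le\;3V_{\log}(n).
$$

**What is new.** The proof in [5] studies the increase of $L_n$ when one digit is added. It therefore needs a lower bound for the *excess over $1$* of the mean modulus of a geometric sum on the $m$-th roots of unity. That bound [5, Lemma 3.2] is the longest step. It is proved by locating and counting roots at which the argument of the sum stays away from $0$, with separate arguments for $d\le1$, for $m/d\ge3$ and $m/d<3$, and for $d\le23$ and $d\ge24$.

We avoid that lemma. We split the integral of $|D_n|$ according to the first nonzero coordinate of $x$, so that nothing is subtracted. One linear functional then gives the logarithmic lower bound for all bases and all nonzero digits at once, with no cases and no counting. This is part (c) of the Lemma below. The same splitting gives the upper bound, so no recursion or further kernel identity is needed. Section 2 contains the entire proof and uses no outside result.

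**What is borrowed.** Splitting by the first nonzero coordinate is a standard device in Walsh analysis. The numbers $t_j$, the polynomials $P_j$ and the averaging in part (b) appear in [5, Proposition 4.1], whose formula for $L_n$ differs from (2) by a telescoping sum. Part (d) uses the usual bound for a geometric sum, and telescoping over runs of digits is also used in [1, 5]. Part (c) is a discrete relative of the familiar inequality

$$
\frac{|\sin qx|}{\sin x}\ge\frac{\sin^2qx}{\sin x}=\sum_{k=0}^{q-1}\sin(2k+1)x\qquad(0<x<\pi).
$$

## 2. Proof of the Theorem

### Step 1. Splitting the integral

Fix $n$, and let $t_j\in[0,1)$ be the fractional part of $n/M_j$. Thus $t_0=0$ and $t_{j+1}=(n_j+t_j)/m_j$. Put

$$
P_j(z)=\sum_{0\le k<n_j}z^k+t_jz^{n_j},\qquad 
\sigma_j=\frac1{m_j}\sum_{a=1}^{m_j-1}\bigl|P_j(e^{2\pi ia/m_j})\bigr| .
$$

Suppose that the first nonzero coordinate of $x\in G$ is $x_j=a$, and let $z=e^{2\pi ia/m_j}$. For integers $q\ge0$ and $0\le r<M_{j+1}$,

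$$
\psi_{qM_{j+1}+r}(x)=\psi_{qM_{j+1}}(x)\,z^{\lfloor r/M_j\rfloor}.
$$

Cut the sum $D_n(x)$ into consecutive blocks of $M_{j+1}$ terms. Each complete block sums to zero, since $1+z+\dots+z^{m_j-1}=0$. The remaining $(n_j+t_j)M_j$ terms give $|D_n(x)|=M_j|P_j(z)|$. The points $x$ with a given pair $(j,a)$ form a set of measure $1/(m_jM_j)$, and these sets partition $G\setminus\{0\}$. Hence

$$
L_n=\sum_{j\ge0}\sigma_j.\tag{2}
$$

### Step 2. One digit

**Lemma.** *If $n_j=0$, then*

- **(a)** $\ \sigma_j=t_j-t_{j+1}\ge t_j/2$.

*If $n_j\ne0$, then*

- **(b)** $\ \sigma_j\ge1-t_{j+1}$,
- **(c)** $\ \sigma_j\ge\frac1\pi\log(1+d_j)$,
- **(d)** $\ \sigma_j\le t_{j+1}-t_j+3\log(1+d_j)$.

*Proof.* Drop the index $j$, and write $p=n_j$, $\;t'=t_{j+1}=(p+t)/m$ and $z_a=e^{2\pi ia/m}$.

**(a)** Here $P\equiv t$, so $\sigma=(1-1/m)t=t-t'$. This is at least $t/2$ because $m\ge2$.

**(b)** The polynomial $P$ has constant term $1$ and degree less than $m$, so $\sum_{a=0}^{m-1}P(z_a)=m$. Since $P(z_0)=p+t=mt'$, the triangle inequality gives $m\sigma\ge m-mt'$.

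**(c)** Write $P(z)=\sum_{k=0}^{m-1}c_kz^k$. The coefficients are nonincreasing: $c_k=1$ for $k<p$, $\;c_p=t$, and $c_k=0$ for $k>p$. Put $\theta_k=\frac{(2k+1)\pi}{2m}$. Since $e^{2im\theta_k}=-1$, summing a geometric progression gives

$$
\sum_{a=1}^{m-1}\sin(2a\theta_k)=\operatorname{Im}\frac2{1-e^{2i\theta_k}}=\cot\theta_k .
$$

Using $|\zeta|\ge\operatorname{Im}\zeta$, then this identity, then $\theta_{m-1-k}=\pi-\theta_k$, we obtain

$$
m\sigma\;\ge\;\sum_{a=1}^{m-1}\operatorname{Im}\bigl(e^{\pi ia/m}P(z_a)\bigr)
=\sum_{k=0}^{m-1}c_k\cot\theta_k
=\sum_{0\le k<(m-1)/2}(c_k-c_{m-1-k})\cot\theta_k .
$$

Let $h=\min\{p,\,m-1-p\}$. Then $2h+1\le m$, and $d\le2h$ because $p+1\le2p$. Every term of the last sum is nonnegative, and $c_k-c_{m-1-k}=1$ for $k<h$. We keep only these $h$ terms.

On $(0,\pi/2]$ we have $\cos\theta\ge1-2\theta/\pi$ and $\sin\theta\le\theta$, so $\cot\theta\ge1/\theta-2/\pi$. Therefore

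$$
\pi\sigma\;\ge\;\sum_{k=0}^{h-1}\frac2{2k+1}-\frac{2h}m
\;\ge\;\sum_{k=0}^{h-1}\Bigl(\frac1{2k+1}+\frac1{2k+3}\Bigr)
\;\ge\;\int_1^{2h+1}\frac{du}u\;\ge\;\log(1+d).
$$

The second inequality is $\frac{2h}m\le1-\frac1{2h+1}$. The third is the trapezoid bound for the convex function $1/u$.

**(d)** Write $P(z)=Q(z)-(1-t)z^p$, where $Q(z)=1+z+\dots+z^p$. For $1\le a<m$ we also have $Q(z_a)=-\sum_{p<k<m}z_a^k$. Taking the shorter of the two sums gives $|Q(z_a)|\le d$.

If $d=0$, then $p=m-1$ and $\sigma=(1-1/m)(1-t)=t'-t$, as required.

Let $d\ge1$. For $1\le a\le m/2$ we have $|Q(z_{m-a})|=|Q(z_a)|\le1/\sin(\pi a/m)\le m/(2a)$. Since $\min\{d,1/u\}$ is nonincreasing in $u$,

$$
\sigma\le1-t+\frac2m\sum_{1\le a\le m/2}\min\Bigl\{d,\frac m{2a}\Bigr\}
\le1-t+\int_0^1\min\Bigl\{d,\frac1u\Bigr\}\,du=2+\log d-t .
$$

This proves (d), because $t'\ge0$ and $e^2d<8d\le(1+d)^3$. $\square$

### Step 3. Summing over the digits

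*Lower bound.* The set $J=\{j:n_j\ne0,\ n_{j+1}=0\}$ has $v(n)/2$ elements. For $j\in J$, parts (b) and (a) give $\sigma_j+2\sigma_{j+1}\ge1$. By (c) and (2),

$$
\begin{aligned}
v(n)+w(n)&\le\sum_{j\in J}(2\sigma_j+4\sigma_{j+1})+\pi\sum_{n_j\ne0}\sigma_j\\
&\le(2+\pi)\sum_{n_j\ne0}\sigma_j+4\sum_{n_j=0}\sigma_j\;\le\;(2+\pi)L_n .
\end{aligned}
$$

*Upper bound.* If $n_0=\dots=n_j=0$, then $t_j=0$ and $\sigma_j=0$. The other indices form $v(n)$ maximal runs, alternately of nonzero and of zero digits, the last run being infinite. On each run, the differences $\pm(t_{j+1}-t_j)$ in (a) or (d) telescope to a total of at most $1$. By (2), $L_n\le v(n)+3w(n)$.

This proves the Theorem. $\blacksquare$

## 3. Almost everywhere convergence

The same computation gives a short proof of the companion result [5, Theorem 1.2]. Write $S_nf=f*D_n$.

**Corollary.** *Let $\alpha_k\to\infty$ be positive integers with $V_{\log}(\alpha_k)\le K$. For every $f\in L^1(G)$ and $\lambda>0$,*

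$$
\lambda\,\mu\Bigl\{\sup_k|S_{\alpha_k}f|>\lambda\Bigr\}\le(6K+2e^K)\|f\|_1,
$$

*and $S_{\alpha_k}f\to f$ almost everywhere.*

*Proof.* Suppose $V_{\log}(n)\le K$. Let $I_j=\{x:x_0=\dots=x_{j-1}=0\}$, and let $\eta_j$ be the maximum of $|P_j|$ over the $m_j$-th roots of unity other than $1$. By Step 1, $|D_n|\le\sum_j\eta_jM_j\mathbf 1_{I_j}$ almost everywhere.

If $n_j\in\{0,m_j-1\}$, then $|P_j|$ is constant on those roots, so $\eta_j\le2\sigma_j$. Otherwise $d_j\ge1$, and the proof of (d) gives $\eta_j\le d_j+1\le2d_j$. Since $\sum d_j\le\prod(1+d_j)\le e^K$, we get

$$
\sum_j\eta_j\le2L_n+2e^K\le6K+2e^K .
$$

Hence $|S_nf|\le(6K+2e^K)\mathcal Mf$, where $\mathcal Mf=\sup_j|f|*(M_j\mathbf 1_{I_j})$ is the martingale maximal function. Doob's inequality $\lambda\mu\{\mathcal Mf>\lambda\}\le\|f\|_1$ gives the weak-type estimate.

For a Vilenkin polynomial $g$ we have $S_{\alpha_k}g=g$ for all large $k$, so

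$$
\limsup_k|S_{\alpha_k}f-f|\le\sup_k|S_{\alpha_k}(f-g)|+|f-g| .
$$

Such polynomials are dense in $L^1(G)$, and the right side tends to $0$ in measure as $g\to f$ in $L^1$. So the left side vanishes almost everywhere. $\square$
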